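# A short proof that purely random forests square the bias of their trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlot and Genuer proved, for three models of purely random forests, that the approximation error of an infinite forest is at most of the order of the square of that of one tree, and they found the leading terms of both errors. We give a short, self-contained proof. It covers all three models, every dimension and every point, including boundary layers, with explicit remainders. The main observation is that the product of the distances from a point to two opposite faces of its cell is continuous across cuts, so its expectation can be differentiated. For the multidimensional model, all the required moments then follow from one elementary integral.

## 1. Setting, previous work and contribution

Let $U$ be a random finite partition of $[0,1)^d$ into boxes $\prod_i[A_i,B_i)$, called cells. For a function $s$, let $s_U(x)$ be its average over the cell containing $x$. Put

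$$\beta(x)=\mathbb E\,s_U(x)-s(x),\qquad V(x)=\operatorname{Var}s_U(x).$$

A forest of $q$ trees averages $q$ independent copies of $s_U$. Its mean squared approximation error, called its *bias* in [1], is therefore

$$\mathcal B_q(x)=\beta(x)^2+V(x)/q.$$

In particular, $\mathcal B_1=\beta^2+V$ and $\mathcal B_\infty=\beta^2$.

The three models of [1] are as follows.

* **Toy** ($d=1$, $k\ge2$). Cut at $(j-T)/k$ for $1\le j\le k$, where $T$ is uniform on $[0,1)$.
* **PURF** ($d=1$, $k\ge1$). Cut at $k$ independent uniform points.
* **Balanced** (any $d$, depth $p$). Start from $[0,1)^d$. In each of $p$ rounds, split every cell independently, along a uniformly chosen coordinate and at a uniform position.

We use the smoothness assumptions called (H2a) and (H3a) in [1]. In each, the derivatives shown are assumed to exist and the inequality holds for all $x$ and $x+h$ in $[0,1)^d$:

$$|s(x+h)-s(x)-\nabla s(x)\cdot h|\le C_2|h|^2, \tag{H2}$$

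$$\Big|s(x+h)-s(x)-\nabla s(x)\cdot h-\tfrac12h^\top\nabla^2s(x)h\Big|\le C_3\sum_i|h_i|^3. \tag{H3}$$

### Previous work

The main result of Arlot and Genuer [1, Corollaries 5–9 and 11] consists of expansions of $\mathcal B_\infty$ and $V$ in these three models. The PURF model is due to Genuer [2]. I know of no other proof of these expansions. The later note [3] quotes the toy case from [1].

Analogous results for Mondrian forests [4, 5] use the explicit law of a Mondrian cell. Klusowski [6] treats midpoint splits. Bettinger, Portier and Saumard [7] give pointwise deviation bounds for a single balanced tree and Lipschitz $s$. These results do not contain the expansions of [1].

The proof in [1, Appendices A–E] uses Taylor's formula to reduce the problem to moments of the cell of $x$, and then computes them model by model. For the balanced model it solves six recurrences, three of them inhomogeneous, with an auxiliary lemma on sequences. The toy model is treated by cases, and PURF by conditioning on the number of cuts to the left of $x$.

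### What is new

We keep the Taylor step, which we reprove in a few lines, and replace the moment computations.

1. In the balanced model, **all the required moments are obtained by differentiating one product formula**. No inhomogeneous recurrence occurs.
2. The two one-dimensional models, with their boundary layers, are handled by **one calculation without cases**.

Some estimates also improve. The remainder in the balanced expansion of $\mathcal B_\infty$ is exponentially smaller in $p$. The PURF expansions integrated over $[0,1)$ lose their logarithmic factors and need only (H2). Section 6 compares the statements, and Section 7 derives the consequences for statistical risk.

## 2. The theorems

All functions and derivatives below are evaluated at an arbitrary $x\in[0,1)^d$.

**Theorem 1 (balanced model).** Let

$$\varepsilon=\Big(1-\frac1{2d}\Big)^p,\qquad \eta=\Big(1-\frac2{3d}\Big)^p,\qquad w_i=x_i(1-x_i).$$

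Under (H2),

$$\Big|\beta-\frac\varepsilon2\sum_i(1-2x_i)\,\partial_is\Big|\le\frac d3\,C_2\,\varepsilon, \tag{1a}$$

$$\Big|V-\frac\varepsilon2\sum_iw_i(\partial_is)^2\Big|\le\frac d4\,\varepsilon^2|\nabla s|^2+\sqrt{\varepsilon\eta}\,\big(|\nabla s|^2+d^2C_2^2\big). \tag{1b}$$

Under (H3),

$$\Big|\beta-\frac\varepsilon2\sum_i\partial_i(w_i\,\partial_is)\Big|\le\frac{d^2}6\,\eta\max_{i,j}|\partial_{ij}s|+\frac d2\,C_3\sqrt{\varepsilon\eta}. \tag{1c}$$

As $p\to\infty$ we have $\eta=o(\varepsilon)$. So a tree has bias of order $\varepsilon$ and the infinite forest has bias of order $\varepsilon^2$, whenever the leading coefficients are nonzero.

For the one-dimensional models, let $\phi(t)$ be the probability that a given subinterval of $(0,1)$ of length $t$ contains no cut. Put $F(t)=\int_t^1\phi$ and $\gamma=\int_0^1F$. Explicitly:

| Model | $\phi(t)$ | $F(t)$ | $\gamma$ |
|---|---|---|---|
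| Toy | $(1-kt)_+$ | $(1-kt)_+^2/(2k)$ | $1/(6k^2)$ |
| PURF | $(1-t)^k$ | $(1-t)^{k+1}/(k+1)$ | $1/((k+1)(k+2))$ |

Define the boundary terms

$$\mu=\frac{F(x)-F(1-x)}2,\qquad \nu=xF(x)+(1-x)F(1-x),\qquad \delta=F(x)+F(1-x).$$

They are negligible away from the endpoints, since $0\le F(t)\le e^{-kt}/k$.

**Theorem 2 (toy and PURF models).** Let $\kappa=(\gamma-\nu)/2-\mu^2$. Under (H2),

$$|\beta-\mu s'|\le C_2\gamma, \tag{2a}$$

$$|V-\kappa s'^2|\le5C_2|s'|\gamma^{3/2}+10C_2^2\gamma^2. \tag{2b}$$

Under (H3),

$$\Big|\beta-\mu s'-\frac\gamma2s''\Big|\le\frac12\min(\gamma,\delta)\,|s''|+4C_3\gamma^{3/2}. \tag{2c}$$

Finally, under (H2), with $\theta=1/80$ for the toy model and $\theta=1/8$ for PURF,

$$\int_0^1V=\frac\gamma2\int_0^1s'^2+O(k^{-3}),\qquad \int_0^1\mathcal B_\infty=\theta\,\frac{s'(0)^2+s'(1^-)^2}{k^3}+O(k^{-4}). \tag{2d}$$

The implied constants depend only on $C_2$ and $\|s'\|_\infty$.

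## 3. The Taylor step

This is the reduction of [1, Proposition 3], in probabilistic form.

Write the cell of $x$ as $\prod_i[x_i-a_i,\,x_i+b_i)$. Given $U$, let $x+\Delta$ be a uniform point of this cell. Then

$$s_U(x)=\mathbb E[s(x+\Delta)\mid U],\qquad c:=\mathbb E[\Delta\mid U]=(b-a)/2.$$

Put $v=\nabla s(x)$, $W=\operatorname{Var}(v\cdot c)$ and $\rho=C_2(\mathbb E|\Delta|^4)^{1/2}$.

Under (H2), we have $s_U(x)-s(x)=v\cdot c+e$ with $|e|\le C_2\,\mathbb E[|\Delta|^2\mid U]$. Taking expectations gives

$$|\beta-v\cdot\mathbb Ec|\le C_2\,\mathbb E|\Delta|^2. \tag{3a}$$

By Jensen's inequality, $\mathbb Ee^2\le\rho^2$. The triangle inequality for standard deviations gives $|\sqrt V-\sqrt W|\le\rho$, and hence

$$|V-W|\le2\rho\sqrt W+\rho^2. \tag{3b}$$

Under (H3), take $h=\Delta$, average, and bound $\mathbb E|\Delta_i|^3$ by Cauchy–Schwarz:

$$\Big|\beta-v\cdot\mathbb Ec-\frac12\sum_{i,j}\partial_{ij}s\;\mathbb E[\Delta_i\Delta_j]\Big|\le C_3\sum_i\sqrt{\mathbb E\Delta_i^2\;\mathbb E\Delta_i^4}. \tag{3c}$$

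## 4. Proof of Theorem 1

We now let $x$ vary. On each cell, define

$$g_i(x)=a_ib_i=(x_i-A_i)(B_i-x_i).$$

For a multi-index $m\in\mathbb N^d$, write $g^m=\prod_ig_i^{m_i}$ and $w^m=\prod_iw_i^{m_i}$. Derivatives of $g^m$ are taken within the cell. They are right derivatives on its lower faces.

**Lemma.** In the balanced model, for all multi-indices $r\le m$ (coordinatewise),

$$\mathbb E\,\partial^rg^m=\lambda_m^p\;\partial^rw^m,\qquad\text{where}\quad\lambda_m=\frac1d\sum_{i=1}^d\frac1{m_i+1}. \tag{4}$$

*Proof.* A cut along coordinate $i$ leaves $g_j(x)$ unchanged for $j\ne i$. It falls either to the left or to the right of $x_i$, so the new value of $g_i(x)^n$ has conditional mean

$$\frac1{a_i+b_i}\Big(\int_0^{a_i}(tb_i)^n\,dt+\int_0^{b_i}(a_it)^n\,dt\Big)=\frac{(a_ib_i)^n}{n+1}.$$

Each round therefore multiplies $\mathbb Eg^m$ by $\lambda_m$. Initially $g=w$, which proves (4) for $r=0$.

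Suppose that (4) holds for some $r\le m$ with $r_i<m_i$. The function $f=\partial^rg^m$ is a fixed polynomial in $(a,b)$, divisible by $g_i$. Along a line parallel to the $i$th axis, it tends to zero at both ends of every cell. It is therefore continuous on that line. Its derivative within cells is bounded by a constant independent of $U$, so it is Lipschitz on the line with that constant.

Dominated convergence, applied to right difference quotients, now gives $\mathbb E\,\partial_if=\partial_i\,\mathbb Ef$. Induction on $r$ finishes the proof. ∎

The single-coordinate case of (4) with $r=0$ is one of the formulas of [1, Proposition 17]. Similar weights are used for random quadtrees [8]. The new step is the differentiation, which is modelled on Rodrigues' formula for Legendre polynomials.

### The moments are derivatives of powers of $g$

Fix a coordinate, drop its index, and put $L=a+b$. Within a cell, $L$ is constant, $g'=b-a$, $g'^2=L^2-4g$ and $g''=-2$. Hence

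$$(g^n)''=n(n-1)L^2g^{n-2}-2n(2n-1)g^{n-1}.$$

In particular,

$$(g^2)''=2(L^2-6g),\qquad(g^3)''=6g(L^2-5g),\qquad(g^4)''''=24(L^4-20L^2g+70g^2).$$

The same formulas hold for $w$, with $L=1$. Given $U$, the variable $\Delta$ is uniform on $[-a,b)$, so

$$\begin{aligned}
c&=\tfrac12g',\\
c^2&=\tfrac14L^2-g=\tfrac12g+\tfrac18(g^2)'',\\
\mathbb E[\Delta^2\mid U]&=\frac{a^3+b^3}{3L}=\tfrac13L^2-g=g+\tfrac16(g^2)'',\\
\mathbb E[\Delta^4\mid U]&=\frac{a^5+b^5}{5L}=\tfrac15L^4-L^2g+g^2=2g^2+\tfrac12(g^3)''+\tfrac1{120}(g^4)''''.
\end{aligned}$$

For distinct coordinates, $\mathbb E[\Delta_i\Delta_j\mid U]=c_ic_j=\frac14\partial_i\partial_j(g_ig_j)$.

The first identity explains the gain from averaging. The displacement $c$ is linear in the dimensions of the cell, but its mean is half the derivative of $\mathbb Eg$, which is quadratic in them.

Now apply (4) term by term. The factor $\lambda_m^p$ equals $\varepsilon$ for $g_i$ and $\eta$ for $g_i^2$. It is at most $\eta$ for $g_i^3$ and $g_i^4$. For $g_ig_j$ it equals $\zeta:=(1-1/d)^p$. Note that

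$$0\le\zeta\le\varepsilon^2\le\eta\le\varepsilon,\qquad 0\le w_i\le\tfrac14.$$

With $u_i=\frac12-x_i$, we obtain

$$\begin{aligned}
\mathbb Ec_i&=\varepsilon u_i,\\
\mathbb E[c_ic_j]=\mathbb E[\Delta_i\Delta_j]&=\zeta u_iu_j\qquad(i\ne j),\\
\mathbb Ec_i^2&=\tfrac12\varepsilon w_i+\tfrac14\eta(1-6w_i)\le\varepsilon/2,\\
\mathbb E\Delta_i^2&=\varepsilon w_i+\tfrac13\eta(1-6w_i)\le\varepsilon/3,\\
\mathbb E\Delta_i^4&\le\big(\tfrac18+\tfrac3{20}+\tfrac15\big)\eta\le\eta/2.
\end{aligned}\tag{5}$$

The expression for $\mathbb E\Delta_i^2$ is affine in $\eta\in[0,\varepsilon]$, so its bound can be checked at the two endpoints. The constants in the last line are the maxima on $[0,\frac14]$ of $2w^2$, $3w(1-5w)$ and $\frac15(1-20w+70w^2)$.

### Conclusion

Substituting (5) in (3a) gives (1a).

By (5), each entry of the matrix $\mathbb E[\Delta\Delta^\top]-\varepsilon\operatorname{diag}(w_i)$ has absolute value at most $\eta/3$. Also $\partial_i(w_i\partial_is)=2u_i\partial_is+w_i\partial_{ii}s$. Thus (3c) gives (1c).

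Finally, (5) gives $W=\sum_iv_i^2\,\mathbb Ec_i^2-D$, where

$$D=\zeta\sum_iu_i^2v_i^2+(\varepsilon^2-\zeta)(u\cdot v)^2,\qquad 0\le D\le\tfrac d4\varepsilon^2|v|^2.$$

Consequently

$$W\le\tfrac12\varepsilon|v|^2,\qquad\Big|W-\frac\varepsilon2\sum_iw_iv_i^2\Big|\le\tfrac14(\eta+d\varepsilon^2)|v|^2.$$

Since $\rho^2\le C_2^2\,d\sum_i\mathbb E\Delta_i^4\le\frac12d^2C_2^2\eta$, inequality (3b) yields

$$|V-W|\le dC_2|v|\sqrt{\varepsilon\eta}+\tfrac12d^2C_2^2\eta\le\big(\tfrac12|v|^2+d^2C_2^2\big)\sqrt{\varepsilon\eta}.$$

Adding the two error bounds proves (1b). ∎

## 5. Proof of Theorem 2

For $0\le y<x$ and $0\le z<1-x$, the event $\{a>y,\ b>z\}$ says that $[x-y,x+z]$ contains no cut. It has probability $\phi(y+z)$. (For PURF this formula also appears in [1, Proposition 14].) Likewise, $\mathbb P(a>y)=\phi(y)$ and $\mathbb P(b>z)=\phi(z)$.

Put $\Phi(t)=\int_t^1F$. Integrating these tail probabilities gives

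$$\begin{aligned}
\mathbb Ea&=\int_0^x\phi=F(0)-F(x),\\
\mathbb Ea^2&=\int_0^x2y\,\phi(y)\,dy=2\gamma-2\Phi(x)-2xF(x),\\
\mathbb E[ab]&=\int_0^x\!\!\int_0^{1-x}\phi(y+z)\,dz\,dy=\gamma-\Phi(x)-\Phi(1-x).
\end{aligned}$$

The moments of $b$ are obtained by replacing $x$ with $1-x$. Since $c=(b-a)/2$ and $\mathbb E[\Delta^2\mid U]=(a^2-ab+b^2)/3$, we get

$$\mathbb Ec=\mu,\qquad\mathbb Ec^2=\frac{\gamma-\nu}2,\qquad\mathbb E\Delta^2=\gamma-\frac{\Phi(x)+\Phi(1-x)+2\nu}3.$$

Thus $\operatorname{Var}c=\kappa\le\gamma/2$. Because $0\le\Phi\le F$ and $0\le\nu\le\delta$, we also have

$$0\le\gamma-\mathbb E\Delta^2\le\min(\gamma,\delta).$$

The integral $\int_0^1t^3\phi(t)\,dt$ equals $1/(20k^4)$ in the toy model and $6/((k+1)\cdots(k+4))$ for PURF. Both values are at most $6\gamma^2$, so

$$\mathbb E\Delta^4\le\tfrac15\,\mathbb E[a^4+b^4]\le\tfrac85\int_0^1t^3\phi(t)\,dt\le10\gamma^2.$$

Substituting in (3a)–(3c) proves (2a)–(2c).

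It remains to integrate. The bound $F(t)\le e^{-kt}/k$ gives

$$\int|\mu|=O(k^{-2}),\quad\int(\nu+\mu^2)=O(k^{-3}),\quad\int tF(t)^2\,dt=O(k^{-4}),\quad F(x)F(1-x)\le e^{-k}.$$

The first formula in (2d) now follows from (2b). For the second, adding (H2) at two points shows that $s'$ is $2C_2$-Lipschitz. Hence, by (2a),

$$\int\beta^2=\int\mu^2s'^2+O(k^{-4})=\frac{s'(0)^2+s'(1^-)^2}4\int F^2+O(k^{-4}).$$

The last integral is $1/(20k^3)$ in the toy model and $1/((k+1)^2(2k+3))$ for PURF. ∎

## 6. Comparison with the statements of Arlot and Genuer

The estimates in [1] concern $\mathcal B_\infty=\beta^2$. They follow from ours by squaring: if $|\beta-y|\le e$, then $|\beta^2-y^2|\le e(2|y|+e)$. Their integrated forms follow by integration or from (2d).

**Balanced model (Corollaries 9 and 11).** Inequality (1b) is the expansion of $V$, and (1a) gives

$$\mathcal B_\infty\le\varepsilon^2\Big[\tfrac12\Big(\sum_i(1-2x_i)\partial_is\Big)^2+\tfrac29d^2C_2^2\Big].$$

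With $S=|\nabla s|^2+\max_{i,j}(\partial_{ij}s)^2+C_3^2$, inequality (1c) gives

$$\Big|\mathcal B_\infty-\frac{\varepsilon^2}4\Big(\sum_i\partial_i(w_i\partial_is)\Big)^2\Big|\le3d^4S\,\varepsilon\sqrt{\varepsilon\eta}.$$

The remainder in [1] is $6d^4S\,\varepsilon\,\eta^{3/4}$, which is larger by the exponentially growing factor $2(\eta/\varepsilon^2)^{1/4}$.

**Toy model (Corollaries 5 and 6).** On $[1/k,1-1/k]$ we have $\mu=\nu=\delta=0$. There,

$$\mathcal B_\infty\le\frac{C_2^2}{36k^4},\qquad V=\frac{s'^2}{12k^2}+O(k^{-3}),$$

and (H3) gives $\mathcal B_\infty=s''^2/(144k^4)+O(k^{-5})$. If $t=k\min(x,1-x)<1$, then

$$\mathcal B_\infty=\frac{s'^2(1-t)^4}{16k^2}+O(k^{-3}),\qquad V=\frac{s'^2}{k^2}\Big[\frac1{12}-\frac{t(1-t)^2}4-\frac{(1-t)^4}{16}\Big]+O(k^{-3}).$$

**PURF (Corollaries 7 and 8).** At every point,

$$\mathcal B_\infty\le\frac{s'^2}{2k^2}+\frac{2C_2^2}{k^4},\qquad\mathcal B_\infty=\frac{s'^2\big(x^{k+1}-(1-x)^{k+1}\big)^2}{4k^2}+O(k^{-3}).$$

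If $\min(x,1-x)\ge4\log k/k$, then $\delta\le2k^{-5}$. There,

$$\mathcal B_\infty\le\frac{2C_2^2}{k^4}+\frac{2s'^2}{k^{10}},\qquad V=\frac{s'^2}{2k^2}+O(k^{-3}),$$

and (H3) gives $\mathcal B_\infty=s''^2/(4k^4)+O(k^{-5})$.

**Kernel interpretation (Proposition 4).** We have $\mathbb Es_U(x)=\mathbb Es(x+\Delta)$. In the interior of the toy model the cell has length $1/k$ and contains $x+t$ with probability $\phi(|t|)$. Thus $\Delta$ has the triangular density $k(1-k|t|)_+$.

**Three amendments.** We prove three printed estimates in amended form. None of the changes affects a rate or a leading constant.

1. Corollary 7 states $V(x)\le s'(x)^2/(2k^2)$ without a remainder. This fails for $s(x)=(x-\frac12)^2$ at $x=\frac12$. Inequality (2b), with $\kappa\le\gamma/2$, supplies the remainder.
2. In the last display of Corollary 8, $s''^2$ must be integrated over the same interior interval as $\mathcal B_\infty$. Otherwise $s(x)=x^2$ gives an error of order $k^{-5}\log k$.
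3. The remainder for $V$ in Corollary 9 contains a mixed second derivative, which need not exist under (H2), and the term $5dC_2^2$. The bound on $\mathcal R_4$ in its proof omits a sum over the $d$ coordinates. With that sum restored, the argument gives order $d^2C_2^2$, as in (1b). Our bound implies the printed one for $d\le5$. We do not claim the printed coefficient for larger $d$.

## 7. Number of trees and statistical risk

In the balanced model, put $I=[0,1)^d$, $K=2^p$ and $\alpha=-\log_2(1-\frac1{2d})$. In the other two models, fix $I=[h,1-h]$ with $0<h<\frac12$, and put $K=k$ and $\alpha=2$.

Assume (H2), and that $s$ is not constant on $I$. For large $K$, Theorems 1 and 2 give

$$\int_I\mathcal B_1\asymp K^{-\alpha},\qquad\int_I\mathcal B_q\lesssim K^{-2\alpha}+K^{-\alpha}/q. \tag{6}$$

Thus $q\ge K^\alpha$ trees suffice to reach the rate $K^{-2\alpha}$.

Now take $n$ i.i.d. observations $(X_j,Y_j)$, independent of the partitions. Assume that $X_j$ is uniform, $\mathbb E[Y_j\mid X_j]=s(X_j)$ and $\operatorname{Var}(Y_j\mid X_j)=\sigma^2>0$. A tree estimator $\hat s_U$ averages the responses in each cell, and returns $0$ on empty cells. Let $R_q$ be the expected squared $L^2(I)$ error of the average of $q$ such trees.

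**Corollary.** For large $K$, with constants independent of $K$, $n$ and $q$,

$$R_q\lesssim K^{-2\alpha}+K^{-\alpha}/q+K/n.$$

If moreover $k\le n$ (toy and PURF) or $p\le\log n$ (balanced), then

$$R_1\gtrsim K^{-\alpha}+K/n.$$

*Proof.* Condition on $U$. Let $z$ be the volume of the cell of $x$, and let $N\sim\operatorname{Bin}(n,z)$ be the number of observations in it. Put $M=\sigma^2+\|s\|_\infty^2$. Given the value of $N\ge1$, the estimate $\hat s_U(x)$ has mean $s_U(x)$ and variance between $\sigma^2/N$ and $M/N$. Including the case $N=0$,

$$\mathbb E[(\hat s_U(x)-s_U(x))^2\mid U]\le\mathbb E\Big[\frac{2M}{N+1}\Bigm|U\Big]\le\frac{2M}{nz}.$$

The integral of $1/z$ over the cube is the number of cells, which is at most $K+1$. Convexity and (6) give the upper bound.

For the lower bound, Cauchy–Schwarz gives, still conditionally on $U$,

$$\mathbb E[\mathbf 1_{N\ge1}/N]\ge\mathbb P(N\ge1)^2/(nz).$$

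If $nz\ge1$, then $\mathbb P(N\ge1)\ge\frac12$. Therefore

$$R_1\ge\frac{\sigma^2}{4n}\int_I\mathbb E\big[z^{-1}\mathbf 1_{nz\ge1}\big]\,dx.$$

This integral is $\gtrsim K$ in each model:

* *Toy.* On $I$ we have $z=1/k$.
* *PURF.* By Cauchy–Schwarz, the integrand is at least $\mathbb P(b>1/k)^2/\mathbb Ez\ge(1-1/k)^{2k}\,k/2\ge k/32$.
* *Balanced.* The integral is the expected number of cells of volume at least $1/n$. Each of the $2^p$ volumes is a product of $p$ independent uniform variables. By the central limit theorem, it exceeds $e^{-p}\ge1/n$ with probability tending to $\frac12$.

Hence $R_1\gtrsim K/n$.

In the balanced model, $R_1\ge\int_I\mathcal B_1$, since $s_U$ is the best $L^2$ approximation of $s$ that is constant on cells. In the other two models, discarding the event $N=0$ loses at most

$$(s_U(x)-s(x))^2(1-z)^n\le\|s'\|_\infty^2z^2e^{-nz}\le\|s'\|_\infty^2/n^2$$

of the squared approximation error. So $R_1\ge\int_I\mathcal B_1-O(n^{-2})$. Combining this with $R_1\gtrsim K/n$ and (6) finishes the proof. ∎

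Optimizing over $K$, forests attain the rate $n^{-2\alpha/(2\alpha+1)}$, whereas trees in the stated range cannot beat $n^{-\alpha/(\alpha+1)}$. For the toy and PURF models these rates are $n^{-4/5}$ and $n^{-2/3}$. The PURF lower bound was left as a conjecture in [1, §5.3].

For balanced trees, [1] imposes $p+\sqrt{5p}\le\log n$. When $d\ge4$, optimizing our bounds over that range recovers its rates: $n^{-2\alpha\log2+o(1)}$ for forests and the lower bound $n^{-\alpha\log2}$ for trees.
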